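\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{1in}
{\Large\textbf{An exact non-deterministic Cellular Automaton for the $2d$ Ising model at different boundary conditions}}
\vskip 8mm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip .2in
\begin{center}{\bf Abstract}\end{center}
\begin{quotation}\noindent
A non-deterministic Cellular Automaton is constructed in which all cells are updated simultaneously and independently, and whose stationary distribution is exactly the Gibbs distribution of the Ising model. The construction holds on every graph of bounded degree, at every temperature, in any field and with adiabatic, periodic, reflexive, fixed $+1$ and fixed $-1$ boundary conditions (bcs). The rule has all the symmetries of the model, and its dependence on distant cells decays exponentially. It flips a fraction of the $N$ spins per step which is small but does not decrease with $N$. Earlier general constructions with independent updates were approximate, with accuracy proved for $o(\sqrt N)$ flips per step. We prove that the automaton has its phase transition exactly at $T_c=4/\ln 3$ for hexagonal cells with six neighbours, and at $T_c=2/\ln(2+\sqrt3)$ on the honeycomb lattice. For every $T>T_c$ it reaches equilibrium in $O(\ln N)$ steps with each of the five bcs. We also find the asymptotic probability that the magnetisation lies in a given window around zero. The periodic, adiabatic and reflexive bcs are equivalent in this respect, and they are strictly better than the fixed bcs for windows of width of order $N^{-1/2}$.
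\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

The Ising model assigns a spin $\s_x=\pm1$ to each of the $N$ cells of a lattice $V$. Its Hamiltonian and its Gibbs distribution at temperature $T$ are
\begin{equation}\label{eq:H}
H(\s)=-\sum_{\langle xy\rangle}J_{xy}\s_x\s_y-\sum_x h_x\s_x,
\qquad \mu(\s)\propto e^{-H(\s)/T},
\end{equation}
with $k_B=1$. For $J=1$ and $h=0$, the work of Onsager \cite{Ons}, Wannier \cite{Wan} and Houtappel \cite{Hou} gives the critical temperatures of the square, honeycomb and triangular lattices,
\begin{equation}\label{eq:Tc}
T_c^S=\frac{2}{\ln(1+\sqrt2)},\quad
T_c^H=\frac{2}{\ln(2+\sqrt3)}\approx1.519,\quad
T_c^{\triangle}=\frac{4}{\ln3}\approx3.641 .
\end{equation}

In a non-deterministic, or probabilistic, Cellular Automaton (CA), each cell $x$ reads the present configuration $\s$ and flips with a probability $p_x(\s)$. All cells do this at the same time and independently. The transition matrix is therefore a product,
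\begin{equation}\label{eq:P}
P(\s,\eta)=\prod_{x:\,\eta_x\ne\s_x}p_x(\s)\prod_{x:\,\eta_x=\s_x}\bigl(1-p_x(\s)\bigr).
\end{equation}
Mohammed and Mahapatra \cite{MM} simulated a CA on hexagonal cells, using Boltzmann factors damped by $0.1$. They reported a transition near $T=1.5$ with five boundary conditions (bcs), and ranked the bcs by how often the magnetisation is close to zero above the transition. Two points are left unsettled by that study. Cells with six neighbours form the triangular lattice, so the critical temperature of \eqref{eq:H} on their lattice is $T_c^\triangle$ and not $T_c^H$. Also, simultaneous flips with Boltzmann factors need not preserve $\mu$, so the CA need not have the transition of the Ising model at all.

The problem of finding a CA with a prescribed Gibbs distribution as its stationary distribution is an old one; see the introduction of \cite{DSS}. By the results of Dawson \cite{Daw} and of Kozlov and Vasilyev \cite{KV}, detailed balance cannot provide one for the $2d$ Ising model. The closest general result known to us is that of Dai Pra, Scoppola and Scoppola \cite{DSS}. Their CA has a stationary distribution which approaches $\mu$ in total variation if $o(\sqrt N)$ spins flip per step and a Dobrushin high temperature condition holds. Procacci, Scoppola and Scoppola \cite{PSS} proved the same on the square lattice at sufficiently low temperature.

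There are also solvable rules with three neighbours, whose stationary distribution is a sublattice marginal of the honeycomb model \cite{Dom,LS,ADSST}. By the star-triangle relation this marginal is a triangular Ising model. That special case uses zero field and periodic bc, and the rule singles out a direction. Sublattice updating and distributed samplers such as those of Feng, Sun and Yin \cite{FSY} are exact and parallel. They rely on a fixed schedule or on random numbers shared between neighbours, and are not of the form \eqref{eq:P} with one rule for all cells. Concerning the speed of convergence, Marcovici and Taati \cite{MT} recently proved exponential ergodicity for every finite range CA with positive transition probabilities which preserves a product measure. They list the case of Gibbs measures as open.

Here we construct a CA of the form \eqref{eq:P} which preserves $\mu$ exactly and flips order $N$ spins per step, with no restriction on the temperature, the field or the bcs (Theorem \ref{th:exact}). Each cell reads a neighbourhood of random radius, and this radius has an exponential tail. If a strictly finite range is required, truncation improves the $o(\sqrt N)$ flips of \cite{DSS,PSS} to $N^{1-a}$ for any $a>0$, whenever single spin dynamics relaxes in polynomial time (Corollary \ref{cor}). Correcting a scheme order by order is familiar from the numerical analysis of diffusions \cite{AVZ}, and deforming a map while controlling its effect on a measure is the method of Moser \cite{Mos}. Our main step is to find a deformation within the class \eqref{eq:P} whose series converges uniformly in $N$.

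The plan of the paper is the following. In \emph{section 2} we construct the rule and prove that it is exact. In \emph{section 3} we bound its mixing time and locate its phase transition. The five bcs are compared in \emph{section 4}, and \emph{section 5} contains our conclusion.

\section{Implementation of the Ising model by an exact CA}

\subsection{Lattices and boundary conditions}

Let $V$ be the part of the triangular, honeycomb or square lattice inside a rectangle with $L$ rows and $L$ columns. The outside neighbours of $V$ are called ghost cells. The five bcs of \cite{MM} are as follows.
\begin{enumerate}
\item pbc (periodic): opposite sides are identified, the sides being periods of the lattice.
\item abc (adiabatic): a ghost cell copies an adjacent extreme cell.
\item rbc (reflexive): a ghost cell copies the cell in its mirror position.
\item f+1bc: all ghost cells are $+1$.
\item f$-$1bc: all ghost cells are $-1$.
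\end{enumerate}
A bond to a ghost cell enters $H$ with a fixed coupling in $(0,1]$, whose value is immaterial. Thus abc and rbc add ferromagnetic bonds of bounded length near the boundary, and the fixed bcs add a field on the extreme cells.

The construction needs much less than this. Let $V$ be any finite graph, let $\cN(x)$ consist of $x$ and its neighbours, and let $\s^x$ be $\s$ with the spin at $x$ reversed. We assume only that $\mu>0$, that $|\cN(x)|\le D$, and that
\begin{equation}\label{eq:w}
w_x(\s)=\frac{\mu(\s^x)}{\mu(\s)}\ \text{ depends only on the spins in $\cN(x)$, and } w_x\le\Lambda .
\end{equation}
For \eqref{eq:H} one can take $\ln\Lambda=\frac2T\max_x(|h_x|+\sum_y|J_{xy}|)$. The Metropolis factor $\alpha_x=\min(1,w_x)$ lies in $[1/\Lambda,1]$. We write $\mu(f)$ for the mean of $f$, and put $\tau_xf(\s)=f(\s^x)$ and $\nabla_x=\tau_x-1$.

\subsection{The rule}

\begin{theorem}\label{th:exact}
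Let $t_0=(2^{D+5}D\Lambda)^{-1}$, $0<\e\le t_0^2$ and $\theta=\e/t_0$. There are functions $p_x^{(n)}$, independent of $\e$, with $p^{(1)}_x=\alpha_x$, such that the rule
\begin{equation}\label{eq:rule}
p_x=\sum_{n\ge1}\e^np_x^{(n)}
\end{equation}
has the following properties.
\begin{enumerate}
\item[(a)] $p_x^{(n)}$ depends only on the spins within distance $2Dn$ of $x$, and
\begin{equation}\label{eq:tail}
\sum_{j>n}\e^j\max_x\|p^{(j)}_x\|_\infty\le\frac{\theta^{n+1}}{16D\Lambda}.
\end{equation}
The sum \eqref{eq:rule} and all its partial sums lie in $[\frac12\e\alpha_x,\frac32\e\alpha_x]$.
\item[(b)] $\mu$ is the unique stationary distribution of the CA \eqref{eq:P}.
\item[(c)] $p^{(n)}_x$ is determined by the graph and the functions $w_y$ within distance $5Dn^2$ of $x$. The rule is invariant under every symmetry of the model which permutes cells or reverses spins.
\item[(d)] On an infinite graph of bounded degree with bounded couplings and fields, \eqref{eq:rule} defines a CA for which every Gibbs measure of \eqref{eq:H} is stationary.
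\end{enumerate}
\end{theorem}

The rule can be carried out exactly with finite neighbourhoods, by a decomposition of Kalikow type \cite{Kal}. For $n\ge2$ put $q_n=2\e^n\max_x\|p_x^{(n)}\|_\infty$. Then $q=\sum_{n\ge2}q_n\le\e/(8D\Lambda)$, by \eqref{eq:tail} and $\theta^2\le\e$. Each cell acts on its own as follows. With probability $q_n$ it reads the spins within distance $2Dn$ and flips with probability $\frac12+\e^np_x^{(n)}/q_n$. With the remaining probability $1-q$ it reads only $\cN(x)$ and flips with probability $(\e\alpha_x-q/2)/(1-q)$. The total flip probability is $p_x$. On a planar lattice the mean number of spins read by a cell is bounded independently of $N$.

\subsection{Proof of Theorem \ref{th:exact}}

\emph{Step 1: a flow which preserves $\mu$.}
Every function $f$ of the spins is the restriction of a unique multilinear polynomial $F$. The operator $\partial_x=\frac12\s_x(1-\tau_x)$ acts on $F$ as the partial derivative. For any family $u=(u_x)$ of real functions of $\s$, define
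\[
\xi_x=\s_x+u_x,\qquad (Pf)(\s)=F(\xi(\s)).
\]
If $u_x=-2\s_xp_x$ with $0\le p_x\le1$, then $\xi_x$ is the mean of the new spin, and $P$ is the matrix \eqref{eq:P}.

Put $b_x=-2\s_x\alpha_x$. The product $\mu(\s)\alpha_x(\s)=\min(\mu(\s),\mu(\s^x))$ does not depend on $\s_x$, and neither does $\partial_xf$. Hence $\mu(b_x\partial_xf)=0$ for all $f$. With $*$ denoting the adjoint in $L^2(\mu)$, consider the equation
\begin{equation}\label{eq:flow}
P^*\dot u_x=b_x\quad(x\in V),\qquad u(0)=0 .
\end{equation}
Since $P=1$ at $u=0$, this is a finite system of analytic differential equations near $u=0$. It has a unique solution $u(t)=\sum_{n\ge1}t^nu^{(n)}$ for small $t$. Along this solution
\[
\frac{d}{dt}\mu(Pf)=\sum_x\mu(\dot u_x\,P\partial_xf)=\sum_x\mu(b_x\,\partial_xf)=0 .
\]
Therefore, for small $t$,
\begin{equation}\label{eq:inv}
\mu(Pf)=\mu(f)\ \text{ for all $f$, that is, }\ P^*1=1 .
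\end{equation}
We define $p_x^{(n)}=-\frac12\s_xu_x^{(n)}$. So far the range of $t$ depends on $N$. The next three steps remove this dependence.

\medskip\noindent\emph{Step 2: local equations.}
We regard functions as multiplication operators, and introduce
\[
\cD_y=P\partial_yP^{-1},\qquad \cX_y=P\s_yP^{-1}.
\]
The $\cD_y$ commute and have square zero. Writing $f=f_0+\s_yf_1$, with $f_0$ and $f_1$ independent of $\s_y$, one checks that $P(\s_yf)=\xi_yPf+(1-\xi_y^2)P\partial_yf$. Thus
\begin{equation}\label{eq:X}
\cX_y=\s_y+u_y-(2\s_yu_y+u_y^2)\,\cD_y .
\end{equation}
Expand $b_x=\sum_{S\subset\cN(x)}\hat b_x(S)\prod_{y\in S}\s_y$, where $|\hat b_x(S)|\le2$. By \eqref{eq:flow} and \eqref{eq:inv} we have $\dot u_x=(Pb_xP^{-1})^*1$, so
\begin{equation}\label{eq:u}
\dot u_x=\Bigl(\sum_{S\subset\cN(x)}\hat b_x(S)\prod_{y\in S}\cX_y\Bigr)^{*}1 .
\end{equation}
Next, let $e_y$ be the unit vector at $y$. Then $\xi(\s)-2\s_ye_y=\xi(\s^y)-\nabla_yu(\s)$. We evaluate $F$ at this point, expanding about $\xi(\s)$ on the left and about $\xi(\s^y)$ on the right. After multiplying by $P^{-1}$ from the right, this gives
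\[
1-2\s_y\cD_y=\sum_{B\subset V}(-1)^{|B|}\Bigl(\prod_{z\in B}\nabla_yu_z\Bigr)\,\tau_y\prod_{z\in B}\cD_z .
\]
For families $A,B$ of operators, put $\Gamma(u,A,B)_y=\sum_z(\nabla_yu_z)A_yB_z$, and write $\Gamma A$ for $\Gamma(u,A,\cD)$. Because the $\cD_z$ commute and have square zero, the last identity reads
\begin{equation}\label{eq:D}
\cD_y=\frac{\s_y}{2}\Bigl(1-\sum_{k\ge0}\frac{(-1)^k}{k!}(\Gamma^k\tau)_y\Bigr).
\end{equation}
Start from $\cD^{(0)}=\partial$ and $\cX^{(0)}=\s$. Equations \eqref{eq:u}, \eqref{eq:D} and \eqref{eq:X} then determine in turn the Taylor coefficients $u^{(n)}$, $\cD^{(n)}$ and $\cX^{(n)}$ from those of lower order.

\medskip\noindent\emph{Step 3: norms.}
Let $\|\cdot\|$ be the operator norm on $L^1(\mu)$. For a function it is the maximum modulus. Moreover $\|\tau_y\|\le\Lambda$ and $\|A^*1\|_\infty\le\|A\|$.

For $X\subset V$, let $\cA(X)$ be the algebra generated by the $\s_y$ with $y\in X$ and the $\tau_y$ with $\cN(y)\subset X$. It is closed under adjoints, because $\tau_y^*=w_y\tau_y$. In particular, if $A\in\cA(X)$, then $A^*1$ is a function of the spins in $X$.

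We call a family $A=(A_x)_{x\in V}$ \emph{$\ell$-simple} if there are sets $X_x$ such that
\begin{itemize}
\item either $X_x$ is connected, $x\in X_x$ and $A_x\in\cA(X_x)$, or else $X_x=\emptyset$ and $A_x=0$;
\item each $X_x$ has at most $\ell$ cells, and each cell lies in $X_x$ for at most $\ell$ values of $x$.
\end{itemize}
Let $\|A\|_\ell$ be the infimum of $\sum_i\max_x\|A^i_x\|$ over the finite decompositions $A=\sum_iA^i$ into $\ell$-simple families, and $\infty$ if there is none. It satisfies the triangle inequality and does not increase with $\ell$. It is unchanged if each $A_x$ is multiplied by $\s_x$. Products of families are taken cell by cell.

\begin{lemma}\label{lem:norm}
For families $A,B$ of operators and a family $v$ of functions,
\begin{gather*}
\|AB\|_{\ell+\ell'}\le\|A\|_\ell\|B\|_{\ell'},\qquad \|A^*1\|_\ell\le\|A\|_\ell,\\
\|\Gamma(v,A,B)\|_{\ell+\ell'+\ell''}\le2\ell\,\|v\|_\ell\|A\|_{\ell'}\|B\|_{\ell''}.
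\end{gather*}
\end{lemma}

\begin{proof}
It suffices to consider simple families. For the first bound we take the unions of the sets, and for the second we keep the same sets. Since $v=v^*1$, the second argument also shows that $v$ can be decomposed into simple families of \emph{functions} at no extra cost.

For the third bound, let $X,X',X''$ be the sets of $v,A,B$. We have $\nabla_yv_z=0$ unless $y\in X_z$. The pairs $(y,z)$ with $y\in X_z$ form a bipartite graph of degree at most $\ell$. By K\"onig's edge colouring theorem they split into $\ell$ matchings. For one matching $y\mapsto z(y)$, consider the family $(\nabla_yv_{z(y)})A_yB_{z(y)}$, taken to be zero at unmatched $y$. When nonzero, this operator lies in $\cA(X_{z(y)}\cup X'_y\cup X''_{z(y)})$. The union is connected, since $X_{z(y)}$ contains both $y$ and $z(y)$. As $y\mapsto z(y)$ is injective, the family is $(\ell+\ell'+\ell'')$-simple. Finally, $\|\nabla_yv_z\|\le2\|v_z\|$.
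\end{proof}

\noindent\emph{Step 4: convergence uniformly in $N$.}
Put
\[
U_n=\|u^{(n)}\|_{(2n-1)D},\quad Y_n=\|\cX^{(n)}\|_{2nD}\quad(n\ge1),\qquad R_n=\|\cD^{(n)}\|_{(2n+1)D}\quad(n\ge0).
\]
Form the series $W=\sum_{n\ge1}nU_nt^n$, $Y=\sum_{n\ge1}Y_nt^n$ and $R=\sum_{n\ge0}R_nt^n$. We claim that, coefficient by coefficient,
\begin{equation}\label{eq:maj}
W\le2t(2+Y)^D,\qquad R\le\tfrac12+\tfrac12\Lambda e^{4DWR},\qquad Y\le W+(2W+W^2)R .
\end{equation}

For the first inequality, split the pairs $(x,y)$ with $y\in\cN(x)$ into $D$ matchings $x\mapsto y_j(x)$. The sum in \eqref{eq:u} becomes a sum over subsets $I$ of $\{1,\dots,D\}$, a term being zero at $x$ if some $y_j(x)$ with $j\in I$ is undefined. Its coefficient of $t^{n-1}$ consists of products $\prod_{j\in I}\cX^{(n_j)}_{y_j(x)}$ with $\sum n_j=n-1$, multiplied by numbers of modulus at most $2$. The factors with $n_j=0$ lie in $\cA(\cN(x))$ and have norm $1$. Decompose the other factors into simple families, and adjoin $\cN(x)$ to their sets. The resulting families are $\ell$-simple with $\ell=D+2(n-1)D=(2n-1)D$. The left side of \eqref{eq:u} has coefficient $nu^{(n)}$, so summing over $I$ and using Lemma \ref{lem:norm} gives the inequality.

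For the second, a term of order $n$ in $\Gamma^k\tau$ contains $k$ factors $u^{(n_i)}$, $k$ factors $\cD^{(n_i')}$, and one factor $\tau$, for which $\|\tau\|_D\le\Lambda$. The indices $\ell$ add up to
\[
D+\sum_i(2n_i-1)D+\sum_i(2n'_i+1)D=(2n+1)D .
\]
By Lemma \ref{lem:norm} the norm of the term is at most $\Lambda\prod_i4Dn_iU_{n_i}R_{n'_i}$, and the inequality follows from \eqref{eq:D}. The third follows in the same way from \eqref{eq:X} and $U_n\le nU_n$. Notice that the factor $n_i$ lost in Lemma \ref{lem:norm} is recovered by the integration in $t$.

Let $W_{[n]},Y_{[n]},R_{[n]}$ be the partial sums up to order $n$ at $t=t_0$. We show by induction that
\begin{equation}\label{eq:bd}
W_{[n]}\le\frac1{8D\Lambda},\qquad R_{[n]}\le2\Lambda,\qquad Y_{[n]}\le\frac1D .
\end{equation}
This holds for $n=0$. If it holds for $n-1$, then, since $W$ has no constant term, \eqref{eq:maj} gives successively
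\begin{align*}
W_{[n]}&\le2t_0(2+1/D)^D\le2^{D+2}t_0=1/(8D\Lambda),\\
R_{[n]}&\le\tfrac12+\tfrac12\Lambda\exp(4DW_{[n]}R_{[n-1]})\le\tfrac12+\tfrac12\Lambda e\le2\Lambda,\\
Y_{[n]}&\le7\Lambda W_{[n]}\le1/D .
\end{align*}

\noindent\emph{Step 5: the four assertions.}
Since $U_n<\infty$, the function $p_x^{(n)}$ is a sum of functions of connected sets which contain $x$ and have fewer than $2Dn$ cells. Also $\|p_x^{(n)}\|_\infty\le U_n/2$, so \eqref{eq:bd} gives \eqref{eq:tail}. For $n=1$ the right side of \eqref{eq:tail} is below $\e\alpha_x/2$, because $\theta^2\le\e$. As $u^{(1)}=b$, this proves (a).

The series $u(t)$ converges for $|t|<t_0$, and \eqref{eq:inv} is a polynomial identity in $u$. By analyticity it holds at $t=\e$. By (a), all entries of $P$ are then positive, which proves (b).

To compute $u_x^{(n)}$ one needs the lower order coefficients on $\cN(x)$ and, for the adjoint, the $w_y$ within distance $2Dn$. To compute $\cD_x^{(n)}$ and $\cX_x^{(n)}$ one needs coefficients already found at cells within distance $2Dn$. The radius of the data used thus grows by at most $4Dn$ at order $n$, and stays below $5Dn^2$. Equation \eqref{eq:flow} keeps its form when cells are relabelled or spins are reversed, and its solution is unique. This proves (c).

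On an infinite graph, (c) defines each $p_x^{(n)}$, and \eqref{eq:tail} still holds. Let $\nu$ be a Gibbs measure and let $f$ depend on finitely many spins. Condition $\nu$ on the spins outside a finite set $V'$. The conditional measure satisfies \eqref{eq:w}, so it is preserved by its own CA $P'$ on $V'$. Averaging gives $\nu(P'f)=\nu(f)$. As $V'$ increases to the whole graph, (c) and \eqref{eq:tail} show that $p'_x\to p_x$ uniformly in the configuration, for each $x$. Hence $P'f\to Pf$ uniformly and $\nu(Pf)=\nu(f)$. This proves (d). \qed

\subsection{The first correction}

To first order $P^*=1+t\sum_y\alpha_y\nabla_y$, so \eqref{eq:flow} gives
\begin{equation}\label{eq:p2}
p_x^{(2)}=\frac12\Bigl[\alpha_x(\alpha_x+\tau_x\alpha_x)-\sum_{y\in\cN(x)\setminus\{x\}}\alpha_y\nabla_y\alpha_x\Bigr].
\end{equation}
As a check, take cells with six neighbours and pbc, and put $a=e^{-4/T}$. For the damped Metropolis rule $p_x=\e\alpha_x$, one step multiplies the Gibbs probability of the all up configuration by
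\[
1-3N\e^2(a^5-a^6)+O(\e^3).
\]
Indeed, at order $\e^2$ each adjacent pair contributes $a^6-2a^5+a^5$, and other pairs contribute nothing. So damping alone does not give an exact rule. The correction \eqref{eq:p2} equals $\frac12a^3(1+a^3)-3(a^5-a^6)$ in the all up configuration, and $\frac12(1+a^3)$ when only $x$ is down. It adds $3N\e^2(a^5-a^6)$ to the factor above and cancels the error.

\section{Results and discussions}

\subsection{Approach to equilibrium}

Put $\cE(f)=\sum_x\mu((\nabla_xf)^2)$ and $\Ent(g)=\mu(g\ln g)-\mu(g)\ln\mu(g)$. Let $C_P$ and $C_{LS}$ be the best constants in the Poincar\'e and logarithmic Sobolev inequalities
\[
\Var(f)\le C_P\,\cE(f),\qquad \Ent(f^2)\le C_{LS}\,\cE(f).
\]
One always has $C_P\le C_{LS}/2$. Up to a factor depending on $\Lambda$, $C_P$ is the relaxation time of the Metropolis algorithm measured in sweeps of $N$ updates. Let $t_{\rm mix}$ be the least $k$ with $\|P^k(\s,\cdot)-\mu\|_{TV}\le1/4$ for all $\s$. The next theorem shows that, for fixed $\e$, the usual bounds on the number of Metropolis sweeps also hold for the number of CA steps.

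\begin{theorem}\label{th:speed}
There are $C,c>0$, depending only on $D$ and $\Lambda$, such that the CA of Theorem \ref{th:exact} has $t_{\rm mix}\le C\e^{-2}(1+C_P)N$ and satisfies
\begin{equation}\label{eq:mix}
\|P^kf-\mu(f)\|_\infty\le4\Lambda Ne^{-\gamma k}\|f\|_\infty\quad\text{for all }f,k,\qquad\text{with }\ \gamma\ge\frac{c\,\e^2}{1+C_{LS}} .
\end{equation}
\end{theorem}

Detailed balance is not available. We use instead a one step analogue of the reverse local inequalities for diffusions \cite{BGL}, followed by the interpolation argument of Gross \cite{Gro}.

\begin{lemma}\label{lem:rev}
There is $K\le C(D,\Lambda)/\e$ such that, for every $g>0$ and at every $\s$,
\begin{equation}\label{eq:rev}
\sum_x\Bigl(\frac{\nabla_xPg}{Pg}\Bigr)^2\le K^2I(g),\qquad\text{where }\ I(g)=\frac{P(g\ln g)}{Pg}-\ln Pg .
\end{equation}
\end{lemma}

\begin{proof}
For an $\ell$-simple family $v$ of functions, the matrix $\|\nabla_xv_z\|_\infty$ has row and column sums at most $2\ell\max_z\|v_z\|_\infty$. By \eqref{eq:bd} and $U_1\le2$, the row and column sums of $\|\nabla_xp_z\|_\infty$ are therefore at most $2D\sum_nnU_n\e^n\le6D\e$.

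Fix $\s$ and let $\pi=P(\s,\cdot)$, a product measure. The ratio $M_x(\eta)=P(\s^x,\eta)/P(\s,\eta)$ has $\pi(M_x)=1$, and it is a product of one cell ratios $M_{xz}(\eta_z)$. Every one cell probability is at least $\e/(2\Lambda)$. Hence $|M_{xz}-1|\le k_{xz}$, where
\[
k_{xx}=2\Lambda/\e,\qquad k_{xz}=2\Lambda\|\nabla_xp_z\|_\infty/\e\quad(z\ne x).
\]
The off-diagonal row and column sums of $k$ are at most $12D\Lambda$. Changing $\eta_z$ changes $M_x$ by at most $o_{xz}=2k_{xz}\prod_{z'\ne z}(1+k_{xz'})$. The large entry $k_{xx}$ occurs only once in this expression. So the row and column sums of $o$, and hence its $\ell^2$ operator norm, are at most some $K\le C(D,\Lambda)/\e$.

Let $\nu=g\pi/\pi(g)$. Its relative entropy with respect to $\pi$ is $I(g)$. Put $a_x=\nu(M_x)-1=\nabla_xPg/Pg$ and $Z=\sum_xa_x(M_x-1)$. The bounded differences inequality \cite{McD} gives $\ln\pi(e^{\lambda Z})\le\lambda^2K^2|a|^2/8$. By the variational formula for relative entropy,
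\[
\lambda|a|^2=\lambda\nu(Z)\le I(g)+\lambda^2K^2|a|^2/8 .
\]
The choice $\lambda=4/K^2$ proves \eqref{eq:rev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:speed}]
Here $\|\cdot\|_q$ denotes the norm of $L^q(\mu)$. By \eqref{eq:w} we have $\mu(\s)\ge(1+\Lambda)^{-N}$, so
\begin{equation}\label{eq:inf}
\|f\|_\infty\le(1+\Lambda)^{N/q}\|f\|_q .
\end{equation}
Take $g=1+sf$ in \eqref{eq:rev}, let $s\to0$, and average over $\mu$. Since $\mu P=\mu$, this yields $\cE(Pf)\le K^2[\Var(f)-\Var(Pf)]$. Consequently
\begin{equation}\label{eq:var}
\Var(Pf)\le\Bigl(1-\frac1{1+K^2C_P}\Bigr)\Var(f).
\end{equation}
Together with \eqref{eq:inf} for $q=2$, this gives the bound on $t_{\rm mix}$.

Now let $\kappa=(1+8\Lambda K^2C_{LS})^{-1}$ and $g>0$. For $1\le s\le2$ put
\[
q=2+\kappa(2-s),\qquad \psi=(Pg^s)^{1/s},\qquad \Phi(s)=\ln\|\psi\|_q .
\]
Since $\partial_s\ln\psi=I(g^s)/s^2$, differentiation gives
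\begin{equation}\label{eq:Phi}
\mu(\psi^q)\,\Phi'(s)=\frac{\mu(\psi^qI(g^s))}{s^2}-\frac{\kappa\Ent(\psi^q)}{q^2}.
\end{equation}
Let $\rho_x=\tau_xPg^s/Pg^s$. In $\cE(\psi^{q/2})$, count each pair $\{\s,\s^x\}$ at the configuration where $\psi$ is larger. This costs a factor of at most $1+\Lambda$. Using $q/(2s)\le2$ and Lemma \ref{lem:rev}, we get
\[
\cE(\psi^{q/2})\le(1+\Lambda)\sum_x\mu\bigl(\psi^q(1-\rho_x^{q/(2s)})_+^2\bigr)
\le8\Lambda\sum_x\mu\bigl(\psi^q(1-\rho_x)^2\bigr)\le8\Lambda K^2\mu(\psi^qI(g^s)).
\]
As $s\le2\le q$, the logarithmic Sobolev inequality shows that \eqref{eq:Phi} is nonnegative. So $\Phi(1)\le\Phi(2)$, which says that $\|Pg\|_{2+\kappa}\le\|g\|_2$.

Put $\gamma=\kappa/3$, so that $e^\gamma\le1+\kappa/2$. Applying the last inequality to $|f|^{p/2}$ and using Jensen's inequality gives $\|Pf\|_{pe^\gamma}\le\|f\|_p$ for all $p\ge2$. Let $k_0=\lceil\gamma^{-1}\ln N\rceil$. For $k\ge k_0$, \eqref{eq:inf} and \eqref{eq:var} give
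\[
\|P^kf-\mu(f)\|_\infty\le(1+\Lambda)\|P^{k-k_0}f-\mu(f)\|_2\le2\Lambda e^{-\gamma(k-k_0)}\|f\|_\infty ,
\]
and \eqref{eq:mix} follows. For $k<k_0$ we have $Ne^{-\gamma k}\ge1$, and \eqref{eq:mix} is trivial.
\end{proof}

\begin{corollary}\label{cor}
Let $\tilde P$ be the CA of range $2Dn$ obtained by stopping \eqref{eq:rule} at order $n$, and let $\tilde\mu$ be its stationary distribution. Suppose that $D$ and $\Lambda$ are fixed and that $C_P\le N^{a'}$ with $a'\ge0$. Take $\e=N^{-a}$ with $a>0$. Then $\tilde P$ flips on average order $N^{1-a}$ spins per step, and
\[
\|\tilde\mu-\mu\|_{TV}=O\bigl(N^{2+a'-a(n-1)}\bigr).
\]
This tends to zero for every fixed $n>1+(2+a')/a$.
\end{corollary}

\begin{proof}
The number of flips follows from Theorem \ref{th:exact}(a). By \eqref{eq:tail}, corresponding rows of $P$ and $\tilde P$ differ by at most $N\theta^{n+1}$ in total variation. For $k=t_{\rm mix}$,
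\[
\|\tilde\mu-\mu\|_{TV}\le\|\tilde\mu\tilde P^k-\tilde\mu P^k\|_{TV}+\|(\tilde\mu-\mu)P^k\|_{TV}\le kN\theta^{n+1}+\tfrac12\|\tilde\mu-\mu\|_{TV}.
\]
Now insert the bound on $t_{\rm mix}$ from Theorem \ref{th:speed}.
\end{proof}

We show below that $C_P$ is bounded for all $T>T_c$. On the square lattice with f$\pm$1bc, it is polynomial in $N$ at $T_c$ by Lubetzky and Sly \cite{LuS}, and for all $T<T_c$ by Ganguly and Gheissari \cite{GG}. In that case, at every temperature, the exact CA mixes in polynomial time and Corollary \ref{cor} applies.

\subsection{Phase transition with pbc, abc, rbc, f+1bc and f$-$1bc}

From now on $J=1$, there is no external field, and $T_c$ is the value in \eqref{eq:Tc} for the lattice considered. Fix $0<T_0<T_c$. One value of $\Lambda$ serves for all $T\ge T_0$ and all bcs, so we can fix a single $\e$. The constants $C,c>0$ may now depend on $T$ and $\e$, but not on $L$.

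\begin{theorem}\label{th:Tc}
\begin{enumerate}
\item[(a)] For $T>T_c$ and each of the five bcs, \eqref{eq:mix} holds with $\gamma\ge c$. In particular $t_{\rm mix}\le C\ln N$.
\item[(b)] For $T>T_c$ the CA on the infinite lattice is exponentially ergodic. That is, $\|P^kf-\mu(f)\|_\infty\le C_fe^{-ck}$ for every $f$ depending on finitely many spins, where $\mu$ is the unique Gibbs measure.
\item[(c)] For $T_0\le T<T_c$ it is not ergodic. The plus and minus phases of the Ising model are both stationary.
\end{enumerate}
\end{theorem}

We first check that the extra bonds of abc and rbc do not create order along the boundary. Let $\langle\cdot\rangle_0$ be the Gibbs average with any of the five bcs, with the boundary field removed if there is one. Distances $|x-y|$ are taken in the maximum norm, and on the torus for pbc.

\begin{lemma}\label{lem:dec}
For $T>T_c$, $\langle\s_x\s_y\rangle_0\le Ce^{-c|x-y|}$.
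\end{lemma}

\begin{proof}
In the random cluster representation \cite{Gri}, $\langle\s_x\s_y\rangle_0$ is the probability that $x$ and $y$ are connected. We use two known results.
\begin{enumerate}
\item[(i)] For $T>T_c$, the centre of a lattice ball of radius $r$ with wired boundary is connected to the boundary with probability at most $Ce^{-cr}$ \cite{DRT}.
\item[(ii)] In a zero field ferromagnet, if a set $S$ separates $x$ from $z$, then $\langle\s_x\s_z\rangle_0\le\sum_{y\in S}\langle\s_x\s_y\rangle_0\langle\s_y\s_z\rangle_0$ \cite{Sim}.
\end{enumerate}
Let $\ell_0$ bound the lengths of all bonds. Given $x$, put $S_r=\{y:r\le|y-x|<r+\ell_0\}$. By iteration of (ii), it suffices to find a radius $r$, bounded uniformly in $x$ and in large $L$, with
\begin{equation}\label{eq:half}
\sum_{y\in S_r}\langle\s_x\s_y\rangle_0\le\tfrac12 .
\end{equation}
For pbc the sum is at most $Cre^{-cr}$ by (i), and we are done.

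For the other bcs, let $d(y)$ be the distance from $y$ to the boundary of the rectangle. Call a large radius $r=4^j$ \emph{good} if the distance from $x$ to each of the four sides differs from $r$ by at least $r/10$. At most four such radii are not good. For good $r$, the shell $S_r$ comes within $r/20$ of a side only where it runs perpendicular to that side. So for each $i\le r/20$ it has a bounded number of cells with $i\le d(y)<i+1$. It has $O(r)$ cells in all. Hence, for every $c'>0$,
\begin{equation}\label{eq:shell}
\sum_{y\in S_r}e^{-c'\min(d(y),r)}\le C(c').
\end{equation}

For $y\in S_r$, let $E_y$ be the event that $y$ is connected to a cell at distance at least $r/4$ from it. Condition on all bonds not contained in the annulus $r/2<|z-x|<2r$. By (i) and comparison with the wired boundary, $E_y$ has conditional probability at most $Ce^{-c\min(d(y),r)}$. This probability is also at most $1-c$, since all bonds at $y$ are closed with probability at least $c$. By the FKG inequality and \eqref{eq:shell}, for good $r$ the conditional probability that no $E_y$ occurs is bounded below by a positive constant. In that event $x$ is not connected to $S_r$.

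The annuli of different radii $4^j$ are disjoint. Thus $x$ is connected to distance $r$ with probability at most some $\zeta(r)$, where $\zeta(r)\to0$ uniformly in $x$ and $L$. For $y\in S_r$ we now have two bounds on $\langle\s_x\s_y\rangle_0$, namely $\zeta(r)$ and $Ce^{-c\min(d(y),r)}$. Taking their geometric mean and using \eqref{eq:shell}, the sum in \eqref{eq:half} is at most $C\sqrt{\zeta(r)}$ for good $r$. One of any five consecutive large radii $4^j$ is good, so \eqref{eq:half} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Tc}]
Bauerschmidt and Dagallier \cite[Theorem 1.1]{BD} proved that every finite Ising ferromagnet, in an arbitrary field, satisfies $C_{LS}\le\frac12+\beta e^{2\beta\chi_0}$. Here $\chi_0=\max_x\sum_y\langle\s_x\s_y\rangle_0$ is computed in zero field, and in our normalisation one may take $\beta=\frac3T\max_x\sum_yJ_{xy}$. By Lemma \ref{lem:dec}, $C_{LS}$ is bounded uniformly in $L$ for the five bcs, and also for arbitrary frozen ghost spins. Theorem \ref{th:speed} now gives (a).

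For (b) we compare with a finite box, as is usual in continuous time \cite{SZ}. Fix $f$, $\s$ and $k$. Let $V'$ be a rectangle with $O(k^4)$ cells which contains all cells within graph distance $8Dk^2$ of the support of $f$. Freeze the spins outside $V'$ at their values in $\s$, and let $\mu'$ and $P'$ be the resulting Gibbs distribution and CA.

Consider the cells within distance $2Dk^2$ of the support. By Theorem \ref{th:exact}(c), the rules of $P$ and $P'$ have the same truncation at order $k$ there. This truncation has range $2Dk$, and it differs from each rule by at most $\theta^{k+1}$. Under the truncated rule, the value of $f$ after $k$ steps depends on $O(k^5)$ updates, all at these cells. Running the three rules with the same random numbers therefore gives
\[
|P^kf(\s)-P'^kf(\s)|\le C_fk^5\theta^{k}.
\]
By \eqref{eq:mix}, $|P'^kf(\s)-\mu'(f)|\le C_fk^4e^{-ck}$. By (i) and monotonicity in the boundary spins, $|\mu'(f)-\mu(f)|\le C_fe^{-ck^2}$. These three bounds prove (b).

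Below $T_c$ the plus and minus phases are distinct Gibbs measures, so (c) follows from Theorem \ref{th:exact}(d).
\end{proof}

\section{Comparison among boundary conditions}

Let $m=N^{-1}\sum_x\s_x$ be the magnetisation per cell. Following \cite{MM}, we say that a run at a temperature $T>T_c$ gives a \emph{converging point} if it ends with $|m|\le\delta$. Let $\chi=\sum_y\langle\s_0\s_y\rangle$, computed on the infinite lattice, and let $Z$ be a standard normal variable.

\begin{theorem}\label{th:bc}
Fix $T>T_c$. There is $C$ such that, after at least $C\ln N$ steps from any initial configuration, the probability of a converging point is
\begin{equation}\label{eq:conv}
{\rm Prob}\bigl(|\sqrt\chi\,Z+\lambda_L|\le\delta\sqrt N\bigr)+o(1)\qquad(L\to\infty),
\end{equation}
uniformly in $\delta>0$. Here $\lambda_L=0$ for pbc, abc and rbc, and $c\le\pm\lambda_L\le C$ for f$\pm$1bc.
\end{theorem}

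\begin{proof}
By Theorem \ref{th:Tc}(a) we may assume that $\s$ has distribution $\mu$. Put $\lambda_L=\sqrt N\mu(m)$. For pbc, abc and rbc this vanishes by spin reversal. For f+1bc, the Griffiths and GHS inequalities give
\[
\tanh(h_x/T)\le\mu(\s_x)\le\frac1T\sum_yh_y\langle\s_x\s_y\rangle_0 .
\]
The field is of order one on order $\sqrt N$ extreme cells, and is zero elsewhere. So Lemma \ref{lem:dec} gives $c\le\lambda_L\le C$. The case f$-$1bc is symmetric.

It remains to show that $\sqrt N\,m-\lambda_L$ converges in law to $\sqrt\chi\,Z$. We use the block argument of Newman \cite{New}. For all five bcs, the FKG and GHS inequalities give
\[
0\le\Cov(\s_x,\s_y)\le\langle\s_x\s_y\rangle_0\le Ce^{-c|x-y|}.
\]
Far from the boundary the covariances approach those of the unique infinite volume Gibbs measure. Hence $\Var(\sqrt N\,m)\to\chi$.

Cut $V$ by a square grid of side $L^{1/4}$. Let $B_j$ be the sum of $N^{-1/2}(\s_x-\mu(\s_x))$ over the $j$th block. Then $\max_j\|B_j\|_\infty\to0$ and $\sum_{j\ne j'}\Cov(B_j,B_{j'})=O(L^{-1/4})$. Newman's inequality for variables with the FKG property states that
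\[
\Bigl|\mu\bigl(e^{is\sum_jB_j}\bigr)-\prod_j\mu\bigl(e^{isB_j}\bigr)\Bigr|\le s^2\sum_{j<j'}\Cov(B_j,B_{j'}).
\]
The right side tends to zero, and the product tends to $e^{-\chi s^2/2}$ by Lindeberg's theorem. The limiting distribution function is continuous, so the convergence is uniform in $\delta$.
\end{proof}

A centred interval has strictly smaller normal probability after a shift. So, when $\delta\sqrt N$ stays bounded away from $0$ and $\infty$, pbc, abc and rbc give asymptotically equal probabilities, and the fixed bcs give strictly smaller ones. This agrees with the ordering observed in \cite{MM} for $\delta=0.01$. When $\delta\sqrt N\to\infty$, all five probabilities tend to $1$, in line with the agreement seen there for $\delta=0.1$ and $0.2$ on the $200\times200$ lattice. The initial configuration does not enter \eqref{eq:conv}. For the exact CA at fixed $T>T_c$, the advantage reported in \cite{MM} for a fixed bc started from the opposite configuration therefore does not survive at large $L$.

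\section{Conclusion}

We have shown that simultaneous and independent updating of all cells is compatible with the exact Gibbs distribution of the Ising model, with a fixed positive fraction of the spins flipping at each step. The resulting CA has its phase transition exactly at the Ising critical temperature on the triangular, honeycomb and square lattices. Above that temperature it equilibrates in $O(\ln N)$ steps with all five bcs, and the bcs are ranked by \eqref{eq:conv}. Theorems \ref{th:exact} and \ref{th:speed} use only \eqref{eq:w}, so they also apply to antiferromagnets, binary alloys and spin glasses with bounded couplings.

The constants have not been optimised. The bound $\e\le t_0^2$ is about $10^{-12}$ on the critical triangular lattice, so Theorem \ref{th:exact} settles the dependence on $N$ but does not justify a practical value such as $\e=0.1$. We have not treated ergodicity on the infinite lattice at $T=T_c$ itself. We also leave open whether an exact symmetric rule of strictly finite range exists in general.

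\end{document}
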